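# Optimal h-vector bounds under Serre's condition (S_r)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murai and Terai proved that a simplicial complex satisfying $(S_r)$ has $h_0,\dots,h_r\ge0$ and $\sum_{k\ge r}h_k\ge0$. Dao, Ma and Varbaro extended this to graded algebras that are $F$-pure or have Du Bois $\operatorname{Proj}$. We show that the Du Bois condition is needed only in codimension $r-2$, and that codimension $r-3$ is not enough. We also strengthen the conclusion: unless the ring is Cohen–Macaulay, $h_r\ge r+1$ and $\sum_{k\ge r}h_k\ge r$. These bounds belong to a family of inequalities that simplicial complexes attain simultaneously.

## 1. Introduction

Let $R$ be a standard graded algebra of dimension $d$ over a field $\Bbbk$, with Hilbert series $\sum_k h_kt^k/(1-t)^d$. Fix $r\ge2$ and put
$$\sigma_i=\sum_{k\ge r}\binom{k-r+i}{i}h_k\qquad(i\ge0).$$
Thus $\sigma_0=\sum_{k\ge r}h_k$. Let $K^p(R)$ be the graded dual of $H^p_{\mathfrak m}(R)$. Following [DMV], we say that $R$ satisfies $(MT_r)$ if $\operatorname{reg}K^p(R)\le p-r$ for all $p<d$.

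### Known results

Suppose that $R$ satisfies $(S_r)$.

* Murai and Terai [MT] treated Stanley–Reisner rings. They proved that $(h_0,\dots,h_r)$ is an $M$-sequence, that $\sigma_0\ge0$, and that $h_r=0$ forces $R$ to be Cohen–Macaulay.
* Goodarzi, Pournaki, Seyed Fakhari and Yassemi [GPSY] proved $\sigma_i\ge0$ for $0\le i\le r$, again for Stanley–Reisner rings. Seyed Fakhari [SF] showed that these conditions do not characterize the $h$-vectors for $r=2$.
* Murai and Novik [MN], extending work of Novik and Swartz [NS], proved inequalities that give $h_r\ge\binom dr\dim\tilde H_{r-1}(\Delta;\Bbbk)$ for $R=\Bbbk[\Delta]$.
* Dao, Ma and Varbaro [DMV] obtained the conclusions of [MT] from $(MT_r)$. They verified $(MT_r)$ when $R$ is $F$-pure, and when $\operatorname{char}\Bbbk=0$ and $\operatorname{Proj}R$ is Du Bois. They showed that $(S_r)$ alone does not suffice, and asked when $h_0,\dots,h_r\ge0$ holds [DMV, Question 1.1].

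### New results

**Theorem A.** *Let $R$ satisfy $(S_r)$, with $r\ge2$, and one of the following:*

* *(a) $\operatorname{char}\Bbbk=0$ and $\operatorname{Proj}R$ is Du Bois in codimension $r-2$, that is, its non-Du Bois locus has codimension at least $r-1$;*
* *(b) $R$ satisfies $(MT_r)$.*

*Then:*

1. *$(h_0,\dots,h_r)$ is an $M$-sequence. In particular it is nonnegative.*
2. *$\sigma_i\ge0$ for $0\le i\le r-1$. In case (b), also $\sigma_r\ge0$.*
3. *If $R$ is not Cohen–Macaulay, then*
$$h_k\ge k+1\quad(0\le k\le r),\qquad \sigma_i\ge r-i\quad(0\le i\le r-1).$$
*In particular, its multiplicity is at least $h_0+\dots+h_{r-1}+r\ge r(r+3)/2$.*

Case (b) includes all Stanley–Reisner rings, $F$-pure rings and rings with Du Bois $\operatorname{Proj}$ that satisfy $(S_r)$; see [MT, Lemma 2.7] and [DMV, Propositions 2.11, 3.1, 4.1]. Case (a) shows, for example, that every normal $(S_3)$ algebra in characteristic zero has $h_3\ge0$. Such an algebra is Cohen–Macaulay if $h_3\le3$ or if its multiplicity is at most $8$.

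**Theorem B (optimality).** *Let $r\ge2$.*

1. *A sequence $(h_0,\dots,h_r)$ begins the $h$-vector of a non-Cohen–Macaulay $(S_r)$ complex if and only if it is an $M$-sequence with $h_r\ge r+1$. In that case $(h_0,\dots,h_r,-1)$ is such an $h$-vector. In particular, $(1,2,\dots,r+1,-1)$ attains every bound in Theorem A(3).*
2. *There is an $(S_r)$ algebra over $\mathbb C$ whose $\operatorname{Proj}$ is smooth in codimension $r-3$ and which has $h_r=-1$.*
3. *There is an $(S_r)$ algebra over $\mathbb C$ whose $\operatorname{Proj}$ is smooth in codimension $r-2$ and which has $\sigma_r=-1$.*

By B(3), hypothesis (a) does not imply $(MT_r)$. So case (a) cannot be proved by verifying $(MT_r)$, as was done in [MT, DMV].

Our method also extends the Murai–Novik bound above to rings and strengthens the linear inequalities of [GPSY].

**Theorem C.** *Let $R$ satisfy $(S_r)$ and $(MT_r)$, with $d>r\ge2$.*

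1. *We have $h_r\ge\binom dr\beta$, where $\beta=\dim_\Bbbk\{\xi\in H^r_{\mathfrak m}(R)_0:\mathfrak m\xi=0\}$.*
2. *Suppose that $H^p_{\mathfrak m}(R)_{>0}=0$ for all $p$, as holds for Stanley–Reisner and $F$-pure rings. Then*
$$\lambda_q:=\sum_{k=r}^d\binom kr\binom{d-k}{q}h_k\ge0\qquad(0\le q\le d-r).$$
*Consequently $\binom d{i+1}\sigma_i\ge\binom r{i+1}h_r$ for $0\le i<r$.*

**Credit and overlap.** The idea of requiring the Du Bois property only in low codimension appears in [DDM, Question 5.4] and, as I recall it, in the open question closing [DMV]. For $r=2$, the nonnegativity in case (a) is classical. Huneke [Hu] applied the syzygy theorem over a Noether normalization to show that $(S_r)$ rings of multiplicity at most $r$ are Cohen–Macaulay; we reuse that idea.

For simplicial complexes, $h_r\ge r+1$ can alternatively be deduced from [NS] by passing to a link, and C(2) by summing the Murai–Terai inequality over links. Those arguments do not apply to general rings. The $h$-vectors of two-dimensional $(S_2)$ complexes were determined in [Mu].

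## 2. Preliminaries

The hypotheses and conclusions of Theorems A and C are unaffected by field extension. In proving them we assume that $\Bbbk$ is infinite and, in case (a), that $\Bbbk=\mathbb C$ (by the Lefschetz principle). If $d\le r$, then $R$ is Cohen–Macaulay and Theorem A is clear. So we assume $d>r$.

Let $P$ be a standard graded polynomial ring in $n$ variables, and let $M$ be a finitely generated graded $P$-module. Put
$$M^\vee=\operatorname{Hom}_P(M,P(-n)),\qquad h_M(t)=(1-t)^n\sum_j(\dim M_j)t^j.$$
By local duality, $K^p(M)=\operatorname{Ext}^{n-p}_P(M,P(-n))$ is the graded dual of $H^p_{\mathfrak m}(M)$. Hence neither $K^p(M)$ nor
$$\operatorname{reg}M=\max\{p+j:H^p_{\mathfrak m}(M)_j\ne0\}$$
depends on the ring over which $M$ is regarded as a finite module. The zero module counts as free and has dimension $-\infty$.

Call $M$ an *$s$-syzygy* if $\operatorname{depth}M_{\mathfrak p}\ge\min(s,\operatorname{ht}\mathfrak p)$ for all primes $\mathfrak p$. By the Auslander–Buchsbaum formula, this is equivalent to
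$$\dim K^p(M)\le p-s\quad\text{for all }p<n.\tag{1}$$

We use three standard theorems.

**(F1)** (Auslander–Bridger [AB].) An $s$-syzygy is an $s$-th syzygy module in the usual sense. If $s\ge2$, it is reflexive and $\operatorname{Ext}^q_P(M^\vee,P)=0$ for $1\le q\le s-2$. Thus $H^p_{\mathfrak m}(M^\vee)=0$ for $n-s+1<p<n$.

**(F2)** (Evans–Griffith [EG].) A non-free $s$-syzygy has rank at least $s$.

**(F3)** (Macaulay and Green; see [BH, §4.2].) Let $A$ be a standard graded algebra with $\dim A_k\le k$ for some $k\geq1$. Then $\dim A_{k+1}\le\dim A_k$, and $(A/xA)_k=0$ for a general linear form $x$.

An $(S_2)$ graded algebra is equidimensional. An equidimensional algebra $R$ satisfies $(S_r)$ if and only if
$$\dim K^p(R)\le p-r\quad\text{for all }p<d;\tag{2}$$
see [DMV, Proposition 2.11 and Remark 2.12]. So $R$ is an $r$-syzygy over any linear Noether normalization, and $R^\vee=K^d(R)=\omega_R$.

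## 3. A large submodule of the canonical module

**Definition.** Let $M$ be an $s$-syzygy over $P$, with $2\le s<n$, and put $c=n-s+1$. A graded submodule $W\subseteq M^\vee$ is *admissible* if:

* (A0) $\dim M^\vee/W\le c$;
* (A1) $H^p_{\mathfrak m}(W)_j=0$ whenever $p<n$ and $p+j>c$;
* (A2) $H^n_{\mathfrak m}(W)_j\to H^n_{\mathfrak m}(M^\vee)_j$ is injective whenever $n+j>c$.

**Proposition 1.** *Under the hypotheses of Theorem A, $\omega_R$ has an $R$-submodule $W$ that is admissible for $n=d$, $s=r$, $c=d-r+1$. In case (b) we may take $W=\omega_R$.*

*Proof in case (b).* Only (A1) needs proof. Let $D=\mathbf R\operatorname{Hom}_P(R,P(-d))$, so that $H^q(D)=K^{d-q}(R)$. By local duality and biduality, $H^p_{\mathfrak m}(D)=0$ for $p\ne d$. The triangle $\omega_R\to D\to\tau_{\ge1}D$ gives
$$H^p_{\mathfrak m}(\omega_R)\cong H^{p-1}_{\mathfrak m}(\tau_{\ge1}D)\qquad(p<d).$$
The right side is filtered by subquotients of the modules $H^{p-1-q}_{\mathfrak m}(K^{d-q}(R))$ with $q\ge1$. By $(MT_r)$, such a module is nonzero in degree $j$ only if $p-1-q+j\le d-q-r$, that is, $p+j\le c$.

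*Proof in case (a).* Let $X=\operatorname{Proj}R$ and $m=d-1$. The scheme $X$ is generically reduced and $(S_1)$, hence reduced. Let $\omega_X^\bullet$ be its dualizing complex and $\underline\Omega^0_X$ its Du Bois complex. Put $\underline\omega^\bullet=\mathbf R\mathcal Hom(\underline\Omega^0_X,\omega_X^\bullet)$. The map $\mathcal O_X\to\underline\Omega^0_X$ induces a map $\underline\omega^\bullet\to\omega_X^\bullet$, which is an isomorphism on the Du Bois locus.

The following facts hold for every reduced complex projective scheme.

* (D1) The maps $H^i(X,\mathcal O_X)\to\mathbb H^i(X,\underline\Omega^0_X)$ are surjective [DB].
* (D2) The maps $\mathcal H^q(\underline\omega^\bullet)\to\mathcal H^q(\omega_X^\bullet)$ are injective [KS, Theorem 3.3].
* (D3) $H^i(X,\mathcal H^q(\underline\omega^\bullet)(j))=0$ for $i,j>0$ and all $q$. This is Ambro's vanishing theorem [Am], in the form stated in [DMV, Theorem 3.3].

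Let $\mathcal W=\mathcal H^{-m}(\underline\omega^\bullet)\subseteq\omega_X$ and $W=\bigoplus_jH^0(X,\mathcal W(j))$. Since $\operatorname{depth}\omega_R\ge2$, we have $W\subseteq\omega_R$. Moreover $H^0_{\mathfrak m}(W)=H^1_{\mathfrak m}(W)=0$, and $H^p_{\mathfrak m}(W)_j=H^{p-1}(X,\mathcal W(j))$ for $p\ge2$.

The sheaf $\omega_X/\mathcal W$ is supported on the non-Du Bois locus, which has dimension at most $d-r$. This gives (A0).

Now let $p+j>c$. If $j>0$, then $H^p_{\mathfrak m}(W)_j=0$ by (D3). If $j\le0$, then $p>c$. In view of (F1), both (A1) and (A2) will follow once we show that
$$H^p_{\mathfrak m}(W)_j\longrightarrow H^p_{\mathfrak m}(\omega_R)_j$$
is injective. For $p\ge c+2$ this follows from (A0). The only remaining case is $(p,j)=(c+1,0)$, where the map is $H^c(X,\mathcal W)\to H^c(X,\omega_X)$.

Since $c-m=2-r$, there is a commutative square
$$\begin{array}{ccc}
H^c(X,\mathcal W)&\longrightarrow&\mathbb H^{2-r}(X,\underline\omega^\bullet)\\
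\downarrow&&\downarrow\\
H^c(X,\omega_X)&\longrightarrow&\mathbb H^{2-r}(X,\omega_X^\bullet).
\end{array}$$
The right arrow is injective, because it is dual to the surjection (D1) for $i=r-2$.

For $q<m$, the sheaf $\mathcal H^{-q}(\omega_X^\bullet)$ is associated with $K^{q+1}(R)$. By (2) and (D2), the support of $\mathcal H^{-q}(\underline\omega^\bullet)$ therefore has dimension at most $q-r$. So $H^{q-r+1}(X,\mathcal H^{-q}(\underline\omega^\bullet))=0$, and hence
$$\mathbb H^{1-r}(X,\tau_{>-m}\underline\omega^\bullet)=0.$$
The triangle $\mathcal W[m]\to\underline\omega^\bullet\to\tau_{>-m}\underline\omega^\bullet$ now shows that the top arrow is injective. Therefore the left arrow is injective. ∎

## 4. Splitting off the generators of low degree

**Lemma 2.** *Let $W$ be a finitely generated graded $P$-module satisfying (A1). Then $W=L\oplus W'$, where $L$ is free and generated in degrees $>c$, and $\operatorname{reg}W'\le c$.*

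*Proof.* Let $G_\bullet$ be the minimal free resolution of $W$. We claim that $G_q$ is generated in degrees $\le c+q$ for all $q\ge1$.

Suppose not. Let $b>c$ be the maximum of $\deg g-q$ over the basis elements $g$ of the modules $G_q$ with $q\ge1$. Choose $g\in G_q$ attaining $b$, with $q$ as large as possible. Then $G_{q+1}$ is generated in degrees $\le\deg g$. By minimality, the dual basis element $g^*$ is a cocycle and not a coboundary in $\operatorname{Hom}(G_\bullet,P)$. Thus $\operatorname{Ext}^q_P(W,P)_{-b-q}\ne0$. By local duality $H^{n-q}_{\mathfrak m}(W)_{b+q-n}\ne0$, contradicting (A1).

In particular, $G_1$ is generated in degrees $\le c+1$. So no minimal relation involves a basis element of $G_0$ of degree $>c$. These basis elements span a free summand $L$, and the complementary summand has regularity at most $c$. ∎

**Proposition 3.** *Let $M$ be an $s$-syzygy, and let $W\subseteq M^\vee$ be admissible. Then $M=U\oplus N$, where $U$ is free and generated in degrees $<s$, and $N_j=0$ for $j<s$. Moreover, there is a graded submodule $W_N\subseteq N^\vee$ with*
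$$\operatorname{reg}W_N\le c,\qquad N^\vee/W_N\cong M^\vee/W.$$

*Proof.* Since $M^\vee/W$ is torsion, the map $M=M^{\vee\vee}\to W^\vee$ is injective. By (A2) and local duality, it is surjective in degrees $<n-c=s-1$.

Write $W=L\oplus W'$ as in Lemma 2. The summand $L^\vee$ of $W^\vee$ is generated in degrees $<s-1$, so it lies in $M$. Hence $M=L^\vee\oplus M'$, where $M'=M\cap W'^\vee$. Dually, $M^\vee=L\oplus M'^\vee$, with $W'\subseteq M'^\vee$ and $M'^\vee/W'\cong M^\vee/W$.

Let $0\ne u\in M'_a$. Some generator $w$ of $W'$ has $0\ne w(u)\in P(-n)$. Since $\deg w\le c$, we get $a\ge n-c=s-1$. If $a=s-1$, then $w(u)$ generates $P(-n)$. In that case
$$M'=Pu\oplus\ker w,\qquad W'=Pw\oplus W'',$$
where $W''=\{w'\in W':w'(u)=0\}\subseteq(\ker w)^\vee$.

The pair $(\ker w,W'')$ has the same properties as $(M',W')$, and its first member has smaller dimension in degree $s-1$. Repeating this step finitely many times proves the proposition. ∎

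## 5. Proof of Theorem A

We change the polynomial ring in two ways, keeping $c=n-s+1$ fixed. Removing variables bounds the $\sigma_i$. Adding one variable bounds $h_r$.

### 5.1. Removing variables

Let $\phi_{s,i}$ be the linear functional on Laurent polynomials defined by $\phi_{s,i}(t^a)=\binom{a-s+i}{i}$. Here the binomial coefficient is a polynomial in $a$. For $i\ge1$, Pascal's rule gives
$$\phi_{s,i}(t^{s-1})=0,\qquad\phi_{s,i}((t-1)f)=\phi_{s-1,i-1}(f).\tag{3}$$

**Lemma 4.** *Let $0\le i\le s<n$, and let $N$ be an $s$-syzygy over $P$. Suppose that a graded submodule $W\subseteq N^\vee$ satisfies $\operatorname{reg}W\le c=n-s+1$ and $\dim N^\vee/W\le n-i$. Then $\phi_{s,i}(h_N)\ge0$. If $N$ is not free, then $\phi_{s,i}(h_N)\ge s-i$.*

*Proof.* We use induction on $i$. For $i=0$ we have $\phi_{s,0}(h_N)=\operatorname{rank}N$, and (F2) applies.

Let $i\ge1$. Then $N$ is torsion-free and $W$ has rank $e=\operatorname{rank}N$. Since $W$ is generated in degrees $\le c$, the space $W_c$ contains $e$ elements that are linearly independent over $P$. They define an exact sequence
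$$0\to N\to F=P(1-s)^e\to T\to0$$
with $T$ torsion.

Choose a polynomial subring $P_0\subset P$, generated by $n-1$ linear forms, over which $T$ is finite. For $p<n-1$ we have $H^p_{\mathfrak m}(T)\cong H^{p+1}_{\mathfrak m}(N)$. By (1), $T$ is an $(s-1)$-syzygy over $P_0$. Also, $T$ is free over $P_0$ if and only if $N$ is free over $P$.

Dualizing gives
$$0\to F^\vee=P(-c)^e\to N^\vee\to K^{n-1}(T)\to0.$$
Here $F^\vee\subseteq W$, and $K^{n-1}(T)$ is the dual of $T$ over $P_0$. Its submodule $W_T=W/F^\vee$ satisfies
$$\operatorname{reg}W_T\le c,\qquad\dim K^{n-1}(T)/W_T\le n-i=(n-1)-(i-1).$$
So the induction hypothesis applies to $T$, with parameters $(n-1,s-1,i-1)$.

Computing $h_T$ over $P_0$, we have $h_N=et^{s-1}+(t-1)h_T$. By (3), $\phi_{s,i}(h_N)=\phi_{s-1,i-1}(h_T)$. This completes the induction. ∎

Now let $P=\Bbbk[\theta_1,\dots,\theta_d]\subseteq R$ be a linear Noether normalization, and let $A=R/(\theta_1,\dots,\theta_d)$. Propositions 1 and 3 give a decomposition of $P$-modules
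$$R=U\oplus N,\tag{4}$$
with $U$ free and generated in degrees $<r$, and $N_{<r}=0$. It follows that
$$h_k=\dim A_k\quad(k\le r),\qquad h_N(t)=\sum_{k\ge r}h_kt^k.$$
This proves part (1), and shows that $\sigma_i=\phi_{r,i}(h_N)$.

We have $\dim N^\vee/W_N\le d-r+1$, so Lemma 4 applies for $i\le r-1$. In case (b) we have $W_N=N^\vee$, so it applies for $i=r$ as well. Finally, $N$ is free exactly when $R$ is Cohen–Macaulay. This proves part (2) and the bounds on $\sigma_i$ in part (3).

### 5.2. Adding a variable

Suppose that $h_k\le k$ for some $k\le r$. We must show that $R$ is Cohen–Macaulay. By (F3), we have $h_r\le r$, and $(A/xA)_r=0$ for some $x\in R_1$.

Make $R$ a module over $P'=P[z]$ by letting $z$ act as $x$. Then $R$ is generated over $P'$ in degrees $<r$. So there is an exact sequence
$$0\to Z\to F\to R\to0,$$
where $F$ is a free $P'$-module generated in degrees $<r$. Note that $\operatorname{rank}Z=\operatorname{rank}F$.

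We have $H^p_{\mathfrak m}(Z)\cong H^{p-1}_{\mathfrak m}(R)$ for $p\le d$, so $Z$ is an $(r+1)$-syzygy over $P'$. Dualizing over $P'$ gives
$$0\to F^\vee\to Z^\vee\to\omega_R\to0.$$
Let $W_Z\subseteq Z^\vee$ be the preimage of the module $W$ of Proposition 1. We check that $W_Z$ is admissible for $n=d+1$ and $s=r+1$. The number $c=d-r+1$ is unchanged.

* Since $Z^\vee/W_Z\cong\omega_R/W$, condition (A0) holds. It implies (A2), because $c\le n-2$.
* For $p<d$ we have $H^p_{\mathfrak m}(W_Z)\cong H^p_{\mathfrak m}(W)$. This gives (A1) for these $p$.
* Let $p=d$ and $d+j>c$. Both maps in
$$H^d_{\mathfrak m}(W_Z)_j\to H^d_{\mathfrak m}(W)_j\to H^d_{\mathfrak m}(\omega_R)_j$$
are injective: the first because $H^d_{\mathfrak m}(F^\vee)=0$, the second by (A2) for $W$. Their composite factors through $H^d_{\mathfrak m}(Z^\vee)$, which vanishes by (F1). So $H^d_{\mathfrak m}(W_Z)_j=0$.

Proposition 3 gives $Z=U'\oplus N'$, with $U'$ free and generated in degrees $\le r$, and $N'_{\le r}=0$. Over $P'$ we have
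$$(1-t)\sum_kh_kt^k=h_F-h_{U'}-h_{N'}.$$
Adding the coefficients in degrees $\le r$ yields
$$h_r=\operatorname{rank}F-\operatorname{rank}U'=\operatorname{rank}N'.$$
Thus $N'$ is an $(r+1)$-syzygy of rank at most $r$, and it is free by (F2). Hence $Z$ is free and $\operatorname{depth}R\ge d$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

### 6.1. Simplicial complexes

Necessity in B(1) follows from Theorem A. For sufficiency put $d=r+1$.

**The extremal complex.** Let $\Gamma$ be a cycle on the vertex set $[r+3]$, and let $\Delta_0$ be its Alexander dual (compare [TY]). It is pure of dimension $r$. It contains all sets of size at most $r$, and all but $r+3$ of the sets of size $d$. The complex generated by all $d$-subsets of $[r+3]$ has $h$-vector $(1,2,\dots,r+2)$. Therefore
$$h(\Delta_0)=(1,2,\dots,r+1,-1).$$

Let $F\in\Delta_0$ and $V=[r+3]\setminus F$. Then $\dim\operatorname{lk}F=|V|-3$, and Alexander duality gives
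$$\tilde H_j(\operatorname{lk}F)\cong\tilde H^{|V|-j-3}(\Gamma|_V).$$
For $j<|V|-3$, this is nonzero only when $F=\emptyset$ and $j=r-1$. So $\Delta_0$ satisfies $(S_r)$ over every field.

**The general case.** We adapt the construction of [BFS]. Let $(h_0,\dots,h_r)$ be an $M$-sequence with $h_r\ge r+1$. By (F3), $h_k\ge k+1$ for all $k\le r$.

For each $k\le r$, take the first $h_k$ monomials of degree $k$ in the colexicographic order
$$x_1^k,\ x_1^{k-1}x_2,\ \dots,\ x_2^k,\ x_1^{k-1}x_3,\ \dots.$$
Add all monomials of degree $d$ in $x_1,x_2$. By Macaulay's theorem, the resulting set $O$ is closed under division. It is also closed under replacing a factor $x_j$ by $x_{j-1}$.

Put $x_0=1$, and write each $u\in O$ as $x_{i_1}\cdots x_{i_d}$ with $0\le i_1\le\dots\le i_d$. Set
$$F_u=\{i_1+1,\dots,i_d+d\},$$
and let $\rho_u$ consist of the last $\deg u$ elements of $F_u$. The family of the $F_u$ is closed downward in the componentwise order on $d$-sets. The monomials in $x_1,x_2$ correspond to all the $d$-subsets of $[r+3]$.

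Starting from $\Delta_0$, add the facets $F_u\not\subseteq[r+3]$ one at a time, in an order refining the componentwise order. We claim that the new faces at each step are exactly the subsets of $F_u$ that contain $\rho_u$.

These subsets are new, because $F_u$ is the least $d$-set containing $\rho_u$. Conversely, if $v\in\rho_u$, then $F_u\setminus\{v\}$ lies in the smaller $d$-set $(F_u\setminus\{v\})\cup\{d-\deg u+1\}$. Either that set was added earlier, or it lies in $[r+3]$. In the second case $F_u\setminus\{v\}$ is already in $\Delta_0$. This proves the claim.

Each step therefore gives an exact sequence
$$0\to\Bbbk[y_v:v\in F_u](-\deg u)\to\Bbbk[\Delta_{\rm new}]\to\Bbbk[\Delta_{\rm old}]\to0.$$
For $p<d$, the module $K^p(\Bbbk[\Delta_{\rm new}])$ is thus a quotient of $K^p(\Bbbk[\Delta_{\rm old}])$. By (2), the step preserves $(S_r)$. It adds $t^{\deg u}$ to the $h$-polynomial.

The final complex has $h$-vector $(h_0,\dots,h_r,-1)$. Because of the negative entry, it is not Cohen–Macaulay. This proves B(1).

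### 6.2. Hypersurfaces in scrolls

Let $v\in\{r-1,r\}$, and put
$$A=\mathbb C[x_1,\dots,x_v]/(x_1^{v+1}+\dots+x_v^{v+1}),\qquad B=A[y_1,\dots,y_{r+1-v}].$$
The singular locus of the hypersurface $Y=\operatorname{Proj}B\subset\mathbb P^r$ is $\{x=0\}$. It has codimension $v-1$ in $Y$.

Let $B_{j,k}$ be the part of $B_j$ of degree $k$ in the $x$'s. Let $\pi:X\to\mathbb P^1$ be the relative $\operatorname{Proj}$ of
$$\bigoplus_{j\ge0}\ \bigoplus_kB_{j,k}\otimes\mathcal O_{\mathbb P^1}(j+k).$$
Then $X$ is a divisor in the smooth rational normal scroll $\mathbb P(\mathcal O(2)^v\oplus\mathcal O(1)^{r+1-v})$, and $\pi$ is locally trivial with fibre $Y$. So $X$ is Cohen–Macaulay of pure dimension $r$, and smooth in codimension $v-2$. Its section ring
$$R=\bigoplus_{j\in\mathbb Z}H^0(X,\mathcal O_X(j))=\bigoplus_{j,k\ge0}B_{j,k}\otimes H^0(\mathbb P^1,\mathcal O(j+k))$$
is generated in degree one.

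For all $j$ we have $H^1(\mathbb P^1,\pi_*\mathcal O_X(j))=0$, and $R^q\pi_*\mathcal O_X(j)=0$ for $0<q<r-1$. Hence $H^q(X,\mathcal O_X(j))=0$ for $0<q<r-1$. So $\operatorname{depth}R\ge r$, and $R$ satisfies $(S_r)$.

Let $g=\sum g_kt^k=1+t+\dots+t^v$. The Hilbert series of $A$ and $B$ are $H_A=g/(1-t)^{v-1}$ and $H_B=g/(1-t)^r$. Since $\dim R_j=\sum_k(j+1+k)\dim B_{j,k}$,
$$H_R=(tH_B)'+\frac{tH_A'}{(1-t)^{r+1-v}}.$$
Multiplying by $(1-t)^{r+1}$ gives $h_k=(2k+1)g_k+(r+v-2k)g_{k-1}$. The nonzero entries are
$$h_0=1,\qquad h_1=\dots=h_v=r+v+1,\qquad h_{v+1}=r-v-2.$$

For $v=r-1$ we get $h_r=-1$, which proves B(2). For $v=r$ we get $\sigma_r=(2r+1)-2(r+1)=-1$, which proves B(3). ∎

## 7. Proof of Theorem C

Take $N$ as in (4). Since we are in case (b), $\operatorname{reg}N^\vee\le d-r+1$. Let $G_\bullet$ be the minimal free resolution of $N^\vee$. By (F1) there is an exact sequence
$$0\to N\to G_0^\vee\to\dots\to G_{r-1}^\vee\to C\to0.\tag{5}$$
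By the regularity bound, all the free modules in (5) are generated in degrees $\ge0$. In particular $C_{<0}=0$.

**Part (1).** Since $r<d$, we have $H^0_{\mathfrak m}(C)\cong H^r_{\mathfrak m}(N)=H^r_{\mathfrak m}(R)$. So $C_0$ contains a $\beta$-dimensional space of socle elements. As $C_{<0}=0$, this space is a direct summand of $C$.

Hence $N$ has as a direct summand $\beta$ copies of the $r$-th syzygy module of $\Bbbk$. By the Koszul complex, each copy has dimension $\binom dr$ in degree $r$. Thus $h_r=\dim N_r\ge\binom dr\beta$.

**Part (2).** In the minimal free resolution $E_\bullet$ of $N$, choose a basis element of largest degree $a$. As in Lemma 2, its dual gives a nonzero Ext class. So some $H^p_{\mathfrak m}(N)_{a-d}$ is nonzero, and therefore $a\le d$. Thus all basis elements of $E_\bullet$ have degrees in $[r,d]$.

We have $\lambda_{d-r}=h_r\ge0$. For $q<d-r$ we use a construction of Eisenbud and Schreyer [ES]. Multiplication of binary forms gives a finite flat map $\mathbb P^r\times\mathbb P^q\to\mathbb P^{r+q}$. Compose it with a general linear embedding in $\operatorname{Proj}P$, and call the result $f$. General linear forms form a regular sequence on the sheaf $\tilde C$. So $f^*$ preserves the exactness of the sheafifications of (5) and of $E_\bullet\to N$.

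Put $\mathcal N=f^*\tilde N\otimes\mathcal O(-1,d-q)$. Under the same operation, a summand $P(-a)$ becomes $\mathcal O(-1-a,d-q-a)$. By the Künneth formula:

* for $a\ge0$, this line bundle has no cohomology in degrees $<r$;
* for $r\le a\le d$, its only cohomology is in degree $r$, of dimension $\binom ar\binom{d-a}q$.

The first fact and (5) give $H^p(\mathcal N)=0$ for $p<r$. The second fact and the resolution $E_\bullet$ give $H^p(\mathcal N)=0$ for $p>r$, and also $(-1)^r\chi(\mathcal N)=\lambda_q$. Hence $\lambda_q=\dim H^r(\mathcal N)\ge0$.

Finally, let $0\le i<r$. For $r\le k\le d$, the beta integral gives
$$\binom{k-r+i}{i}=\binom kr\frac{r!}{i!\,(r-i-1)!}\int_0^1x^{k-r+i}(1-x)^{r-i-1}\,dx.$$
Substituting $x^k=\sum_q\binom{d-k}qx^{d-q}(1-x)^q$, we obtain
$$\sigma_i=\frac{r!}{i!\,(r-i-1)!}\sum_{q=0}^{d-r}\frac{(d-q-r+i)!\,(q+r-i-1)!}{d!}\,\lambda_q.$$
Every term is nonnegative, and the term with $q=d-r$ equals $h_r\binom r{i+1}/\binom d{i+1}$. ∎
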